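\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Sym}{Sym}

\title[Zero-cycles on abelian fibered Calabi-Yau threefolds]{A canonical zero-cycle on Calabi-Yau threefolds fibered in abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

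\begin{document}

\begin{abstract}
Let $X\to\PP^1$ be a Calabi-Yau threefold fibered in abelian surfaces. Assume that the generic fiber is principally polarized up to isogeny, or that $X$ contains a surface of geometric genus zero dominating the base. We prove the analogue for $X$ of the Beauville-Voisin theorem on K3 surfaces. All points on rational curves have the same class in $\CH_0(X)$, and $c_3(X)$ and every intersection of a divisor with a curve are multiples of this class. For an arbitrary abelian fibration, we show that this conclusion holds exactly when inversion acts trivially on the zero-cycles of the Jacobian fibration. The first result uses the recent proof of Bloch's conjecture for surfaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The Chow group of zero-cycles on a complex projective K3 surface is infinite dimensional. Beauville and Voisin \cite{BV} showed that it nevertheless has a distinguished element. This is the class of any point on a rational curve, and its multiples include $c_2$ and all products of divisors. We consider the same statement in dimension three.

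A \emph{Calabi-Yau threefold} will be a smooth projective complex threefold $X$ with $K_X\cong\OO_X$ and $H^1(X,\OO_X)=0$. By Serre duality, $h^{2,0}(X)=0$ as well.

\begin{definition}\label{def:canonical}
A \emph{canonical zero-cycle} on a Calabi-Yau threefold $X$ is the class $o\in\CH_0(X)$ of a point, with the following properties.
\begin{enumerate}
\item Every point on a rational curve of $X$ has class $o$.
\item $D\cdot\gamma=\deg(D\cdot\gamma)\,o$ for all $D\in\Pic(X)$ and $\gamma\in\CH_1(X)$.
\item $c_3(X)=e(X)\,o$, where $e(X)$ is the topological Euler characteristic.
\end{enumerate}
\end{definition}

It is an open problem which Calabi-Yau threefolds have such a class. Voisin \cite{V} proved property (2), and its analogue in all dimensions, for general Calabi-Yau hypersurfaces in projective space. Fu \cite{Fu} extended this to general complete intersections. Bazhov \cite{Baz} treated products of divisors on Calabi-Yau hypersurfaces in homogeneous varieties. These proofs use the geometry of an ambient space.

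In this paper we study threefolds fibered in abelian surfaces, and use the group law of the fibers in place of an ambient space. We also need Bloch's conjecture for surfaces.

\begin{theorem}[{\cite{BKL,OAI}}]\label{th:bloch}
Let $S$ be a smooth connected projective complex surface with $p_g(S)=0$. Then the Albanese map on zero-cycles of degree zero,
\[
\alb:\CH_0(S)_0\to\Alb(S)(\CC),
\]
is an isomorphism.
\end{theorem}

For surfaces not of general type this is due to Bloch, Kas and Lieberman \cite{BKL}. The general case is the main theorem of the 2026 preprint \cite{OAI}.

\subsection{Definition of the Jacobian fibration $Y$}

\begin{definition}
An \emph{abelian fibration} on a Calabi-Yau threefold $X$ is a morphism $\pi:X\to B=\PP^1$ whose general fiber is an abelian surface. We write $K=\CC(B)$, and let $U\subset B$ be the largest open set over which $\pi$ is smooth. The fibers over $B\setminus U$ are the \emph{singular fibers}.

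The restriction $X_U\to U$ is a torsor under an abelian scheme. We denote the dual abelian scheme and its generic fiber by
\[
\cA=\Pic^0(X_U/U),\qquad A=\cA_K.
\]
The \emph{Jacobian fibration} $Y\to B$ is a smooth projective compactification of $\cA\to U$. Fiberwise inversion is a birational involution $\iota$ of $Y$.
\end{definition}

We do not assume that $\pi$ has a section, and we put no condition on its singular fibers.

\subsection{Main Result}

\begin{theorem}\label{th:main}
Let $\pi:X\to B$ be an abelian fibration on a Calabi-Yau threefold. Assume one of the following.
\begin{enumerate}
\item[(a)] $A$ is isogenous over $K$ to an abelian surface with a principal polarization defined over $K$.
\item[(b)] $X$ contains a prime divisor which dominates $B$ and whose resolution has $p_g=0$.
\end{enumerate}
Then $X$ has a canonical zero-cycle. It is the class of any point on any singular fiber of $\pi$.
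\end{theorem}

We deduce this from a criterion which applies to every abelian fibration, and which does not depend on \cite{OAI}.

\begin{theorem}\label{th:criterion}
Let $\pi:X\to B$ be an abelian fibration on a Calabi-Yau threefold. Then $X$ has a canonical zero-cycle if and only if $\iota$ acts as the identity on $\CH_0(Y)\otimes\QQ$. In that case, it is the class of any point on any singular fiber.
\end{theorem}

\begin{corollary}\label{cor:cases}
A Calabi-Yau threefold $X$ with an abelian fibration has a canonical zero-cycle in each of the following cases.
\begin{enumerate}
\item[(i)] For some ample line bundle on $X$, the monodromy preserves a maximal isotropic subgroup in the kernel of the induced polarization of the fibers.
\item[(ii)] Some prime divisor $S$ dominating $B$ is uniruled, or has $h^0(\OO_X(S))=1$.
\item[(iii)] $X$ has a second abelian fibration, with different fibers.
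\end{enumerate}
\end{corollary}

Case (i) includes all fibrations in Heisenberg-invariant abelian surfaces, such as the Horrocks-Mumford threefold and the examples of Gross and Popescu \cite{GP}, because there the kernel of the polarization is constant. Hypothesis (a) also holds for the fiber products of rational elliptic surfaces \cite{Sch}, including the banana manifold \cite{Br}.

\begin{remark}
We do not settle the problem for all Calabi-Yau threefolds, nor for all abelian fibrations. For a fibration satisfying neither (a) nor (b), Theorem~\ref{th:criterion} reduces it to the action of $\iota$, which we do not know how to compute in that generality.
\end{remark}

\subsection{Outline of method}

In Section~\ref{sec:setup} we attach to an ample line bundle $H$ a fiberwise isogeny $X_U\to\cA$. It identifies the rational zero-cycles of $X$ and $Y$, and carries $H$ to a symmetric class $\theta$. This comparison with the Jacobian fibration follows the treatment of elliptic surfaces in \cite{BKL}.

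In Section~\ref{sec:geometry} we use the triviality of $K_X$ to show that each component of a singular fiber is ruled or bielliptic. Zero-cycles on these components are therefore controlled by Albanese varieties.

In Section~\ref{sec:surfaces} we show that $\iota$ acts trivially under either hypothesis of Theorem~\ref{th:main}. The anti-invariant cycles come from a surface with $p_g=0$. This is the only step which uses \cite{OAI}.

The last two sections prove Theorem~\ref{th:criterion}. In Section~\ref{sec:singular} we express zero-cycles of degree zero on a singular fiber as products of an ample class with a flat line bundle. The flat bundle extends to the nearby smooth fibers, where such a product is anti-invariant and hence zero. It follows that all points of the singular fibers have the same class. In Section~\ref{sec:products} we can then ignore these fibers, and compute $\theta\cdot\gamma$ by comparing two ways in which it scales under multiplication by an integer.

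\section{Setup to working on $Y$}\label{sec:setup}

Since $\Alb(X)=0$, the group $\CH_0(X)$ is torsion free by Rojtman's theorem \cite{Ro}. It therefore suffices to check the identities of Definition~\ref{def:canonical} rationally. From now on, Chow groups and divisor classes have rational coefficients.

We use two standard facts about a smooth projective variety $Z$. First, $\CH_0(Z)$ is a birational invariant and is spanned by the points of any dense open subset. A rational map $g$ to a smooth projective variety induces a map $g_*$ on $\CH_0$, with $g_*[z]=[g(z)]$ wherever $g$ is defined. Second, the pairs of effective zero-cycles with the same class in $\CH_0(Z)$ form a countable union of Zariski closed subsets of $\Sym^dZ\times\Sym^dZ$ \cite[Chapter 10]{Vbook}.

\subsection{Zero-cycles on an abelian surface}

Let $G$ be an abelian surface over a field of characteristic zero, and let $*$ denote the Pontryagin product. Bloch \cite{Bl} proved that the $*$-product of any three zero-cycles of degree zero vanishes. With rational coefficients this holds over any such field, since extension of scalars is injective on Chow groups. In particular, for a rational point $a$,
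\begin{equation}\label{eq:cube}
[3a]-3[2a]+3[a]-[0]=0.
\end{equation}
The following consequences are part of Beauville's decomposition \cite{Bea}.

\begin{lemma}\label{lemma:abelian}
Let $G$ be a complex abelian surface. Put $\ell(a)=\frac12([a]-[-a])\in\CH_0(G)$.
\begin{enumerate}
\item The map $\ell$ is additive, and $[a]=[0]+\ell(a)+\frac12\ell(a)^{*2}$. In particular, translation by a torsion point acts trivially on $\CH_0(G)$.
\item The product of two symmetric divisor classes is a multiple of $[0]$.
\item If $L$ is a symmetric ample line bundle, every $\ell(a)$ has the form $L\cdot M$ with $M\in\Pic^0(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bloch's theorem, the $*$-logarithm of $[a]$ is defined, is additive in $a$, and has vanishing cube. Exponentiating gives (1).

It follows from (1) that $[2]_*$ is diagonalizable on $\CH_0(G)$, and that its fixed vectors are the multiples of $[0]$. If $z$ is a product of two symmetric classes, then $[2]^*z=16z$, and so $[2]_*z=z$. This gives (2).

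The cycle $L\cdot M$ is anti-invariant under inversion, so by (1) it equals $\ell(\alb(L\cdot M))$. The map $M\mapsto\alb(L\cdot M)$ is an isogeny by the hard Lefschetz theorem, which gives (3).
\end{proof}

\subsection{The isogeny attached to a polarization}

The map $\pi$ has at least one singular fiber. Otherwise $R^1\pi_*\QQ$ would be constant, and the degeneration of the Leray spectral sequence would give $b_1(X)=4$. Hence $\Pic(U)=0$. The fibers over $U$ are irreducible, so a divisor class on $X_U$ or on $\cA$ is determined by its restriction to the geometric generic fiber.

Fix an ample line bundle $H$ on $X$. For a point $x$ of a smooth fiber $X_t$, let $\sigma_x$ be the reflection $y\mapsto 2x-y$ of $X_t$. It does not depend on a choice of origin. Reflections act trivially on the N\'eron-Severi group, so we obtain a morphism over $U$,
\[
f:X_U\to\cA,\qquad f(x)=H|_{X_t}\otimes\sigma_x^*(H|_{X_t})^{-1}.
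\]

\begin{proposition}\label{prop:isogeny}
The morphism $f$ is finite \'etale and has the following properties.
\begin{enumerate}
\item Take a point of $f^{-1}(0)$ as the origin of a geometric fiber. Then $H$ is symmetric on this fiber, and $f$ restricts to an isogeny.
\item There is a divisor class $\theta$ on $\cA$ with $f^*\theta=H|_{X_U}$ and $[k]^*\theta=k^2\theta$ for all integers $k$.
\item The map $f_*:\CH_0(X)\to\CH_0(Y)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi_H$ be the polarization of a geometric fiber defined by $H$. By the theorem of the square, $f(x+a)=f(x)+2\phi_H(a)$. So $f$ is a translate of an isogeny on each fiber, and it is finite \'etale. The equation $f(x)=0$ says that $\sigma_x$ preserves $H$. This proves (1).

Put $\theta=f_*H/\deg f$. On the geometric generic fiber, $f^*f_*H$ is a sum of $\deg f$ translates of $H$ by torsion points. Each of them equals $H$ as a rational divisor class, so $f^*\theta=H$. By (1), $\theta$ is symmetric on this fiber, so $[k]^*\theta=k^2\theta$ there. Both identities then hold over $U$.

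Finally, $f_*f^*$ is multiplication by $\deg f$ on $\CH_0(Y)$. For $x\in X_U$, the cycle $f^*f_*[x]$ is a sum of $\deg f$ torsion translates of $x$ in its fiber. By Lemma~\ref{lemma:abelian}(1) it equals $(\deg f)[x]$. This proves (3).
\end{proof}

\begin{definition}
The closure of the zero section of $\cA$ is a rational curve in $Y$. Let $o_Y\in\CH_0(Y)$ be the class of its points, and let $o=f_*^{-1}o_Y\in\CH_0(X)$.
\end{definition}

Thus $o$ is the class of any point of $f^{-1}(0)$. At this stage it may depend on $H$.

\section{Geometry}\label{sec:geometry}

We call a surface \emph{ruled} if it is birational to the product of a curve with $\PP^1$.

\begin{proposition}\label{prop:components}
Every irreducible component of a singular fiber of $\pi$, with its reduced structure, is ruled or is a smooth bielliptic surface.
\end{proposition}

\begin{proof}
Write the fiber as $X_b=mS+R$, where $S$ is the given component and $R$ does not contain $S$. Let $\nu:\widetilde S\to S$ be the minimal resolution of the normalization. The surface $S$ is Gorenstein, with $\omega_S=\OO_S(S)$. Hence
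\[
K_{\widetilde S}\sim\nu^*\OO_S(S)-E,
\]
where $E$ is effective, and $E=0$ only if $S$ is normal with rational double points. Since $\OO_S(X_b)$ is trivial,
\[
-mK_{\widetilde S}\sim\nu^*R+mE.
\]
If the effective divisor on the right is nonzero, all plurigenera of $\widetilde S$ vanish, and $S$ is ruled.

Suppose it is zero. The fiber is connected, so $R=0$. Also $K_{\widetilde S}$ is torsion, and $S$ has at worst rational double points. Let $F$ be a smooth fiber. Then $mS\sim F$ and $c_2(X)\cdot F=e(F)=0$. Riemann-Roch gives
\[
\chi(\OO_{\widetilde S})=\chi(\OO_S)=\tfrac16S^3+\tfrac1{12}c_2(X)\cdot S=0.
\]
So $\widetilde S$ is abelian or bielliptic. It contains no rational curves, and therefore $S=\widetilde S$.

It remains to exclude the abelian case. There $\OO_S(S)$ is trivial, and $H^1(X,\OO_X)=0$ shows that $S$ moves in a pencil. For every member $S'$ of this pencil, $mS'$ lies in $|F|$ and so is a fiber of $\pi$. The general fiber is reduced, so $m=1$. But then $X_b=S$ is smooth, contrary to assumption.
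\end{proof}

\section{Reduction to surfaces with $p_g=0$}\label{sec:surfaces}

The aim of this section is the following statement.

\begin{proposition}\label{prop:iota}
Under either hypothesis of Theorem~\ref{th:main}, $\iota$ acts as the identity on $\CH_0(Y)$.
\end{proposition}

We need two lemmas. In both, $C$ is a smooth projective curve over $K$, not necessarily connected or geometrically connected. Its Jacobian $J(C)$ parametrizes divisor classes of degree zero on each geometric component. A \emph{model} of $C$ is a smooth projective surface $S\to B$ with generic fiber $C$, all of whose components dominate $B$.

\begin{lemma}\label{lemma:surface}
Suppose that $C$ has a model $S$ with $H^0(S,\Omega^2_S)=0$. Suppose also that there is a $K$-morphism $g:C\to A$ inducing a surjection $g_*:J(C)\to A$. Then $\iota$ acts as the identity on $\CH_0(Y)$.
\end{lemma}

\begin{lemma}\label{lemma:principal}
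Under hypothesis (a), there are $C$ and $g$ as in Lemma~\ref{lemma:surface}.
\end{lemma}

The lemmas are proved in the two subsections below.

\begin{proof}[Proof (of Proposition~\ref{prop:iota})]
Under (a) we apply the two lemmas. If $A$ is not simple over $K$, it is isogenous to a product of elliptic curves, and (a) holds. So assume that $A$ is simple and that (b) holds.

Let $S$ be a resolution of the divisor in (b), let $C$ be its generic fiber, and let $g$ be the composition of $C\to X_K$ with $f$. This map is finite, so $g_*:J(C)\to A$ is nonzero. As $A$ is simple, $g_*$ is surjective, and Lemma~\ref{lemma:surface} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:surface}}

Every homomorphism from $A$ to a constant abelian variety $P_K$ is zero. Indeed, composing a nonzero one with $f$ would give a nonconstant rational map $X\dashrightarrow P$, whereas $\Alb(X)=0$.

By Poincar\'e reducibility, there are a homomorphism $s:A\to J(C)$ and an integer $N>0$ with $g_*s=N$. Let $\Alb(S)$ be the product of the Albanese varieties of the components of $S$. By the previous paragraph, the composition
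\[
A\xrightarrow{\ s\ }J(C)\longrightarrow\Alb(S)_K
\]
is zero. All these maps and identities extend over a dense open set $U'\subset U$ over which $S$ is smooth.

Take $t\in U'$ and $a\in\cA_t$. Let $z=\sum n_j[c_j]$ be a divisor on the curve $S_t$ representing $s(a)$. As a zero-cycle on $S$, it has degree zero on each component and has trivial Albanese image. By Theorem~\ref{th:bloch} it vanishes in $\CH_0(S)$. Hence $\sum n_j[g(c_j)]=0$ in $\CH_0(Y)$. Applying $1-\iota_*$ and using the additivity of $\ell$, we get
\[
0=2\sum n_j\,\ell(g(c_j))=2\ell(Na)=N([a]-[-a])\quad\text{in }\CH_0(Y).
\]
The points $a$ lying over $U'$ span $\CH_0(Y)$, so $\iota_*$ is the identity. \qed

\subsection{Proof of Lemma~\ref{lemma:principal}}

Let $A'$ be a principally polarized surface over $K$ isogenous to $A$. Over $\overline K$, a theta divisor of $A'$ is either a smooth curve of genus two, or two elliptic curves meeting in one point \cite{We}. Any two theta divisors of the polarization differ by a unique translation, so this curve descends to $K$. Let $C$ be the normalization of the descended curve. Restriction of line bundles gives an isomorphism $\Pic^0(A')\cong J(C)$. It is defined over $K$ because translations act trivially on $\Pic^0(A')$. Thus $J(C)$ is isogenous to $A$.

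Define a divisor class $\kappa$ of degree two on $C$ as follows. In the genus two case it is the canonical class. In the reducible case it is the preimage of the node, which marks one point on each geometric component. We map $C$ to $J(C)$ by $x\mapsto 2x-\kappa$ in the first case, and by subtracting the marked point of the component in the second. Composing with an isogeny $J(C)\to A$ gives a morphism $g$ with $g_*$ surjective.

It remains to show that a model $S$ of $C$ has no holomorphic two-forms. Let $Y'$ be a smooth projective threefold over $B$ with generic fiber $J(C)$. There is a dominant rational map $X\dashrightarrow Y'$, so
\[
h^{2,0}(Y')\le h^{2,0}(X)=0.
\]
Let $W_K\subset C\times_KC$ be the whole product in the genus two case. In the reducible case, let it consist of the pairs lying on different geometric components. The map
\[
q:W_K\to J(C),\qquad (x_1,x_2)\mapsto x_1+x_2-\kappa
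\]
is generically the quotient by the exchange of the two factors. Choose a smooth projective model $W$ of $W_K$ on which $q:W\to Y'$ and the two projections $p_1,p_2:W\to S$ are morphisms.

Let $\omega$ be a holomorphic two-form on $S$. The trace $q_*p_1^*\omega$ is a holomorphic two-form on $Y'$, so it is zero. Therefore
\[
p_1^*\omega+p_2^*\omega=q^*q_*p_1^*\omega=0.
\]
At a general point of $W$ we have local coordinates $(t,x_1,x_2)$, with $t$ a coordinate on $B$. The two summands are multiples of $dt\wedge dx_1$ and $dt\wedge dx_2$ respectively, so both vanish. Since $p_1$ is surjective, $\omega=0$. \qed

\section{Zero-cycles on the singular fibers}\label{sec:singular}

In this section $\pi$ is any abelian fibration for which $\iota$ acts as the identity on $\CH_0(Y)$. We first record what this gives on the smooth fibers.

\begin{lemma}\label{lemma:smooth}
Let $t\in U$.
\begin{enumerate}
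\item For $M\in\Pic^0(X_t)$, the zero-cycle $H\cdot M$ vanishes in $\CH_0(X)$.
\item For any divisor $\Gamma$ on $\cA_t$, the class of $\theta\cdot\Gamma$ in $\CH_0(Y)$ is a multiple of $o_Y$.
\item For $a\in\cA_t$ and any integer $k$, we have $[ka]-o_Y=k^2([a]-o_Y)$ in $\CH_0(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption, every anti-invariant zero-cycle on $\cA_t$ vanishes in $\CH_0(Y)$.

For (1), choose the origin of $X_t$ in $f^{-1}(0)$. Then $H$ is symmetric and $M$ is antisymmetric, so $f_*(H\cdot M)$ is anti-invariant. Now use the injectivity of $f_*$.

For (2), split $\Gamma$ into its symmetric and antisymmetric parts. The first contributes a multiple of $o_Y$ by Lemma~\ref{lemma:abelian}(2), and the second contributes an anti-invariant cycle.

Part (3) follows from Lemma~\ref{lemma:abelian}(1), because $\ell(a)$ vanishes in $\CH_0(Y)$.
\end{proof}

\begin{proposition}\label{prop:constant}
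Let $b\in B\setminus U$. Every point of $X_b$ has class $o$, and every point of $Y_b$ has class $o_Y$. In particular, $o$ does not depend on $H$.
\end{proposition}

To prove this, we blow up smooth centers over $b$ to obtain $Z\to X$ such that
\[
Z_b=\sum m_iS_i
\]
has simple normal crossing support. By Proposition~\ref{prop:components}, each $S_i$ is ruled or birational to a bielliptic surface. The part of Theorem~\ref{th:bloch} proved in \cite{BKL} applies to them, so pushing forward zero-cycles defines a homomorphism
\[
\Phi:\prod_i\Alb(S_i)(\CC)\longrightarrow\CH_0(Z)=\CH_0(X).
\]
We will show that $\Phi=0$. Choose a very ample line bundle $L$ on $Z$ whose restriction to $X_U$ is a positive power of $H$.

\begin{lemma}\label{lemma:flat}
Let $\alpha\in H^1(Z_b,\RR)$, and let $M_i\in\Pic^0(S_i)$ be the flat line bundle with holonomy $\exp(2\pi\sqrt{-1}\,\alpha|_{S_i})$. Then
\[
\sum_i m_i\,(L|_{S_i}\cdot M_i)=0\quad\text{in }\CH_0(Z).
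\]
\end{lemma}

\begin{proof}
For a small disc $\Delta$ around $b$, the restriction $H^1(Z_\Delta,\RR)\to H^1(Z_b,\RR)$ is an isomorphism. So $\alpha$ defines a flat holomorphic line bundle $M$ on $Z_\Delta$. It restricts to $M_i$ on $S_i$, and to an element of $\Pic^0(Z_t)$ for $t\ne b$.

After shrinking $\Delta$, the bundle $M\otimes L^N$ is generated by global sections for some $N>0$. Choose general sections $s_0$, $s_1$, $s_2$ of $L$, $M\otimes L^N$, $L^N$ respectively. For $j=1,2$, let $\Gamma_j$ be the common zero locus of $s_0$ and $s_j$. It meets $Z_b$ in finitely many points. Shrinking $\Delta$ again, it is a complete intersection curve which is finite, and hence flat, over $\Delta$. The two curves have the same degree $d$, since $M$ is flat. Their fibers define a holomorphic map
\[
\Delta\to\Sym^dZ\times\Sym^dZ,\qquad t\mapsto(\Gamma_1\cdot Z_t,\ \Gamma_2\cdot Z_t).
\]

For $t\neq b$, the difference of the two cycles represents $L\cdot M|_{Z_t}$, which vanishes in $\CH_0(Z)$ by Lemma~\ref{lemma:smooth}(1). The pairs of equivalent cycles form a countable union of Zariski closed sets. One of these contains the images of uncountably many $t$, and so contains the image of all of $\Delta$. Thus the difference also vanishes at $t=b$, where it represents $\sum m_i(L|_{S_i}\cdot M_i)$.
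\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:constant})]
Consider the difference of restriction maps
\[
r:V=\bigoplus_iH^1(S_i,\RR)\longrightarrow\bigoplus_{i<j}H^1(S_i\cap S_j,\RR),
\]
and let $V_0$ be its kernel. This is a sub-Hodge structure of $V$. The Mayer-Vietoris spectral sequence of a projective normal crossing variety degenerates at $E_2$ \cite{De}, so $V_0$ is the image of $H^1(Z_b,\RR)$.

The form
\[
Q(\alpha,\beta)=\sum_im_i\int_{S_i}\alpha_i\wedge\beta_i\wedge c_1(L)
\]
is a polarization of $V$, so it is nondegenerate on $V_0$. Hence
\begin{equation}\label{eq:split}
V^*=Q(V_0,-)\oplus\operatorname{im}(r^*).
\end{equation}
The torus $\prod\Alb(S_i)(\CC)$ is a quotient of $V^*$. We check that $\Phi$ kills the image of each summand of \eqref{eq:split}.

The image of $\operatorname{im}(r^*)$ is generated by elements $(\alb z,-\alb z)\in\Alb(S_i)\times\Alb(S_j)$, where $z$ has degree zero on a component of $S_i\cap S_j$. These are killed by $\Phi$.

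For the other summand, identify $\Pic^0(S_i)$ with a quotient of $H^1(S_i,\RR)$ using flat unitary bundles. Up to a universal sign, the homomorphism
\[
\Pic^0(S_i)\to\Alb(S_i),\qquad M_i\mapsto\alb(L|_{S_i}\cdot M_i)
\]
is induced by cup product with $c_1(L)$ and Poincar\'e duality. So for $\alpha\in V_0$, the element $Q(\alpha,-)$ is sent by $\Phi$ to $\pm\sum m_i(L|_{S_i}\cdot M_i)$. This is zero by Lemma~\ref{lemma:flat}.

Therefore $\Phi=0$, and any two points on one $S_i$ have the same class. The fiber is connected, so all points of $X_b$ have the same class. To identify it, take the closure in $X$ of a component of the curve $f^{-1}(0)$. Its general point has class $o$, so all of its points do, and it meets $X_b$.

Finally, choose a smooth projective $\widetilde X$, birational to $X$, with morphisms to $X$ and $Y$ resolving $f$. A point of $Y_b$ lifts to a point of $\widetilde X$ which maps to $X_b$. Its class is therefore $f_*o=o_Y$.
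\end{proof}

\section{Computing the intersection products}\label{sec:products}

In the first two subsections we continue to assume that $\iota$ acts as the identity on $\CH_0(Y)$.

\subsection{Products of a divisor and a curve}

Extend $\theta$ in any way to a divisor class on $Y$, again denoted $\theta$.

\begin{proposition}\label{prop:theta}
For every $\gamma\in\CH_1(Y)$, the class $\theta\cdot\gamma$ is a multiple of $o_Y$.
\end{proposition}

\begin{proof}
We compute in $\CH_0(Y)/\QQ o_Y$. If $\gamma$ is supported in fibers, the claim follows from Lemma~\ref{lemma:smooth}(2) and Proposition~\ref{prop:constant}.

Any other irreducible curve has the form $x_*[C]$. Here $C$ is a smooth projective complex curve, finite over $B$, and $x:C\to Y$ is the morphism defined by a point $x\in A(K')$, with $K'=\CC(C)$. For an integer $k$, the point $kx$ defines another such morphism. Put
\[
p(k)=\theta\cdot(kx)_*[C]=(kx)_*(kx)^*\theta.
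\]

Represent $x^*\theta$ by a divisor $\sum n_j[c_j]$ with all $c_j$ lying over $U$. By Proposition~\ref{prop:isogeny}(2), the class $(kx)^*\theta-k^2x^*\theta$ is supported over $B\setminus U$. Its pushforward is a multiple of $o_Y$ by Proposition~\ref{prop:constant}. Using Lemma~\ref{lemma:smooth}(3), we obtain
\begin{equation}\label{eq:quartic}
p(k)=k^2\sum n_j[k\,x(c_j)]=k^4\sum n_j[x(c_j)]=k^4p(1).
\end{equation}

On the other hand, apply Eq.~\eqref{eq:cube} to $x$ over $K'$ and push forward to $A$. This shows that the one-cycle
\[
(3x)_*[C]-3(2x)_*[C]+3x_*[C]-0_*[C]
\]
restricts to zero on the generic fiber of $Y$. It is therefore rationally equivalent to a cycle supported in fibers. By the first paragraph,
\[
p(3)-3p(2)+3p(1)-p(0)=0.
\]
By Eq.~\eqref{eq:quartic}, the left side is $(81-48+3)\,p(1)=36\,p(1)$. Hence $p(1)=0$.
\end{proof}

\begin{corollary}\label{cor:products}
For all $D\in\Pic(X)$ and $\gamma\in\CH_1(X)$, we have $D\cdot\gamma=\deg(D\cdot\gamma)\,o$.
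\end{corollary}

\begin{proof}
Ample classes generate $\Pic(X)$, and $o$ does not depend on $H$, so we may take $D=H$. We may also take $\gamma=h_*[C]$, where $h:C\to X$ is the normalization of an irreducible curve.

If the curve lies in a singular fiber, we apply Proposition~\ref{prop:constant}. Otherwise $fh$ extends to a morphism $C\to Y$, and $h^*H$ agrees with $(fh)^*\theta$ over $U$. By Proposition~\ref{prop:constant},
\[
f_*(H\cdot\gamma)\equiv\theta\cdot(fh)_*[C]\pmod{\QQ o_Y}.
\]
The right side is a multiple of $o_Y$ by Proposition~\ref{prop:theta}. Since $f_*$ is injective, $H\cdot\gamma$ is a multiple of $o$, and the multiple is its degree.
\end{proof}

\subsection{Rational curves and the top Chern class}

\begin{proposition}\label{prop:c3}
Every point on a rational curve of $X$ has class $o$, and $c_3(X)=e(X)\,o$.
\end{proposition}

\begin{proof}
An abelian surface contains no rational curves. So a rational curve either lies in a singular fiber or dominates $B$. In both cases it meets a singular fiber, and Proposition~\ref{prop:constant} gives the first claim.

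Let $F$ be the class of a fiber. The differential of $\pi$ is a section of $\Omega_X\otimes\pi^*T_B=\Omega_X(2F)$, and its zeros lie in the singular fibers. The top Chern class of a bundle is represented by a cycle on the zero scheme of any section \cite[\S14.1]{Ful}. Hence
\[
c_3(\Omega_X(2F))=-c_3(X)+2F\cdot c_2(X)
\]
is a multiple of $o$. By Corollary~\ref{cor:products}, so is $c_3(X)$, and its degree is $e(X)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof (of Theorem~\ref{th:criterion})]
If $\iota$ acts as the identity, then $o$ is a canonical zero-cycle by Corollary~\ref{cor:products} and Proposition~\ref{prop:c3}. It is the class of the points of the singular fibers by Proposition~\ref{prop:constant}.

Conversely, suppose that $X$ has a canonical zero-cycle. Take $t\in U$, and choose the origin of $X_t$ in $f^{-1}(0)$. A divisor $M\in\Pic^0(X_t)$ is a one-cycle on $X$ with $\deg(H\cdot M)=0$. So $H\cdot M=0$ in $\CH_0(X)$, by Definition~\ref{def:canonical}(2). By Lemma~\ref{lemma:abelian}(3), $[x]=[-x]$ in $\CH_0(X)$ for all $x\in X_t$. Applying $f_*$ gives $[a]=[-a]$ in $\CH_0(Y)$ for all $a\in\cA$.
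\end{proof}

\begin{proof}[Proof (of Theorem~\ref{th:main})]
Combine Proposition~\ref{prop:iota} with Theorem~\ref{th:criterion}.
\end{proof}

\begin{proof}[Proof (of Corollary~\ref{cor:cases})]
In case (i), the subgroup is defined over $K$. The polarization descends to a principal polarization on the quotient by this subgroup \cite[\S23]{Mu}. This quotient is isogenous to $A$, so (a) holds.

In case (ii), a resolution $\widetilde S$ has $p_g=0$ if $S$ is uniruled. In general, adjunction and $H^1(X,\OO_X)=0$ give
\[
p_g(\widetilde S)\le h^0(\omega_S)=h^0(\OO_X(S))-1.
\]
So (b) holds under either assumption.

In case (iii), the second fibration has a singular fiber, whose components have $p_g=0$ by Proposition~\ref{prop:components}. If none of them dominated $B$, the fiber classes of the two fibrations would have zero intersection, and the fibrations would have the same fibers. So (b) holds.
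\end{proof}

\end{document}
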